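\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\Zstar}{\ZZ^2_*}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eqdef}{\overset{\mathrm{\scriptscriptstyle def}}{=}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
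\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A short proof of unique ergodicity for projective cocycles\\
over the 2D stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Punshon-Smith and Rosati proved that the projective processes of the linearized
vorticity equation and of a diffusing passive scalar have at most one stationary
measure, when the underlying flow solves the two-dimensional Navier--Stokes
equations with non-degenerate additive noise. We give an elementary proof of this
theorem. We show that two distinct stationary measures would force the top
Lyapunov exponent to be $-\infty$, and that the existence of a single one forces
it to be finite. The argument uses energy estimates, the ergodic theorem and one
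adapted Girsanov shift. It involves no Malliavin calculus or H\"ormander
condition, and it treats the two equations together.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $w$ be the vorticity of a randomly forced fluid on $\TT^2=\RR^2/(2\pi\ZZ)^2$,
\begin{equation}\label{eq:sns}
  \mathrm{d}w=\bigl(\Delta w-B(w,w)\bigr)\ud t+Q^{1/2}\ud W,
  \qquad B(f,g)\eqdef(K*f)\cdot\nabla g .
\end{equation}
Here $K$ is the Biot--Savart kernel, $W$ is a cylindrical Wiener process on the
space $\mH$ of mean-zero functions in $L^2(\TT^2)$, and the covariance $Q$ is
described in Assumption~\ref{ass:noise}. Along $w$ we solve the linear equation
\begin{equation}\label{eq:linear}
  \partial_t\zeta=\Delta\zeta-L_w\zeta,
  \qquad L_w\zeta\eqdef B(w,\zeta)+\theta B(\zeta,w),\qquad\theta\in\{0,1\}.
\end{equation}
For $\theta=1$ this is the linearized Navier--Stokes equation (\textbf{LNS}), and
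for $\theta=0$ it is passive scalar advection (\textbf{PSA}). Write
$\zeta_t=S_t\zeta_0$. The top Lyapunov exponent
$\lambda_1=\lim_{t\to\infty}t^{-1}\log\|S_t\|_\op\in[-\infty,\infty)$ is studied
through the direction $\pi_t=\zeta_t/\|\zeta_t\|$, which lives on the unit sphere
$\Sph$ of $\mH$. The pair $z_t=(w_t,\pi_t)$ is a Markov process.

Hairer, Punshon-Smith, Rosati and Yi~\cite{HPRY24}, building on~\cite{HR25},
showed that $\lambda_1>-\infty$ and that this process has a stationary measure.
They left its uniqueness open. The purpose of this note is to give a short proof
of the following theorem of Punshon-Smith and Rosati~\cite[Theorem~1.1]{PR26}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:noise}, for both LNS and PSA, the process
$z_t=(w_t,\pi_t)$ has at most one stationary probability measure on
$\mH\times\Sph$. In particular, the one constructed in~\cite{HPRY24} is the only
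one.
\end{theorem}

We know of two earlier proofs: that of~\cite{PR26}, and that of Lian, Liu and
Lu~\cite{LLL26}, which concerns LNS on projective space. Both show, by Lie bracket
computations, that the Malliavin derivative of $z_t$ has dense range. Both then
build an asymptotic coupling in the sense of~\cite{HMS11} from an anticipating
shift of the noise, which calls for Ramer's change of variables theorem, and both
rely on the regularization of $\pi_t$ discovered in~\cite{HPRY24}. For PSA,
\cite{PR26} must in addition prove that the scalar is almost surely nowhere
one-dimensional.

The proof below needs none of these steps, because it never tries to make two
trajectories converge to each other. Two solutions of~\eqref{eq:linear} are run
over the \emph{same} fluid path, and linearity gives
\begin{equation}\label{eq:key}
  \Bigl\|\frac{S_t\psi}{\|S_t\psi\|}-\frac{S_t\phi}{\|S_t\phi\|}\Bigr\|
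  \le 2\,\frac{\|S_t\|_\op}{\|S_t\phi\|}\,\|\psi-\phi\| .
\end{equation}
Typical trajectories of two distinct ergodic measures stay apart most of the time.
If both can be started arbitrarily close to $\phi$, then~\eqref{eq:key} says that
$\|S_t\phi\|/\|S_t\|_\op$ is small most of the time. In
Section~\ref{sec:irreducibility} we find a set of such $\phi$ whose linear span is
dense. Only a dense \emph{span} is needed, and for this reason the Casimirs of the
transport equation cause no difficulty. In Section~\ref{sec:proof} we deduce, from
the compactness of $S_1$, that two stationary measures are incompatible with
$\lambda_1>-\infty$.

The finiteness of $\lambda_1$ is \cite[Theorem~2.1]{HPRY24}, where it is stated
for a noise whose spectrum is an exact power law. A reader willing to quote it may
skip Section~\ref{sec:finite}. In that section we prove it directly under
Assumption~\ref{ass:noise}, whenever a stationary measure exists. Thus no result
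of \cite{HPRY24,LLL26,PR26} enters the proof of uniqueness. We do not reprove the
existence of a stationary measure, or the bounds of~\cite{HPRY24} that are
quantitative in the diffusivity.

Several of the ideas are borrowed. Obtaining equicontinuity on projective space by
comparing $\|S_t\phi\|$ with $\|S_t\|_\op$ is classical for products of random
matrices~\cite{BL85,BQ14}. Using equicontinuity at a common point of the supports
to identify two ergodic measures is familiar from~\cite{HM06,KPS10}. Steering
$\pi$ into the first Fourier shell and rotating it there is the control strategy
of~\cite[Section~5]{PR26} and~\cite{LLL26}. Lemma~\ref{lem:shift} is a coupling by
change of measure as in~\cite{ATW06}, and it stands in for the strong Feller
property of the fluid~\cite{FM95}. Finally, the mechanism behind
Section~\ref{sec:finite}, in which a high mode of the noise meets a high mode of
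$\zeta$ and feeds a low one, is the high-frequency stochastic instability
of~\cite{HR25,HPRY24}. We implement it by a shift of the noise, in place of their
analysis of the spectral median.

\section*{Notation}

The torus carries the normalized Lebesgue measure. We set
$\Zstar=\ZZ^2\setminus\{0\}$, $e_k(x)=e^{\iota k\cdot x}$ and
$j\wedge k=j_1k_2-j_2k_1$. The Sobolev space $H^r$ of real mean-zero functions has
norm $\|f\|_r^2=\sum_{k\in\Zstar}|k|^{2r}|\hat f(k)|^2$, and $\|f\|=\|f\|_0$.
Multilinear maps are extended to complex functions without comment. The operator
norm on $\mH=H^0$ is $\|\cdot\|_\op$, the projection onto the modes $|k|\le N$ is
$P_N$, and $[f]=f/\|f\|$. Our sign convention is
$K*f=(\partial_2,-\partial_1)(-\Delta)^{-1}f$. Constants $c,C>0$, and those
implicit in $\lesssim$, may change from line to line and depend only on $Q$ unless
we indicate otherwise.

\section{Preliminaries}\label{sec:preliminaries}

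\begin{assumption}\label{ass:noise}
We have $Q^{1/2}e_k=\sigma_ke_k$ with $\sigma_{-k}=\sigma_k$, and there are
$\alpha_\star\ge6$ and $c,C>0$ such that
$c|k|^{-\alpha_\star}\le\sigma_k\le C|k|^{-\alpha_\star}$ for all $k\in\Zstar$.
\end{assumption}

This contains the assumption of~\cite{PR26}, which is the case $\alpha_\star>10$.
Throughout we fix
\[
  s\eqdef\alpha_\star-1\ge5,\qquad\text{so that}\qquad
  \|Q^{-1/2}f\|\lesssim\|f\|_{s+1}.
\]
In Fourier variables,
\begin{equation}\label{eq:coeff}
  L_{e_j}e_k=c_{j,k}\,e_{j+k},\qquad
  c_{j,k}=(j\wedge k)\bigl(|j|^{-2}-\theta|k|^{-2}\bigr).
\end{equation}
Since $B(f,g)=\div((K*f)g)$, and multiplication by an element of $H^p$ is bounded
on the Sobolev space of order $r$ when $p>1$ and $|r|\le p$, we also have
\begin{equation}\label{eq:bilinear}
  \|B(f,g)\|_{r-1}+\|B(g,f)\|_{r-1}\lesssim_p\|f\|_p\|g\|_r,
  \qquad p>1,\quad|r|\le p .
\end{equation}

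\subsection{Standing estimates}

Let $\mZ_T$ be the space of paths in $C([0,T];H^s)$ that start at zero. Because
$s<\alpha_\star$, the stochastic convolution
$Z_t=\int_0^te^{(t-t')\Delta}Q^{1/2}\ud W_{t'}$ is a centered Gaussian element of
$\mZ_T$. Its Cameron--Martin space contains every smooth path in $\mZ_T$ with
finitely many Fourier modes. These are dense, so the law of $Z$ has full support in
$\mZ_T$ \cite[Theorem~3.6.1]{Bog98}. The mild form of~\eqref{eq:sns} is
\begin{equation}\label{eq:mild}
  w_t=e^{t\Delta}w_0-\int_0^te^{(t-t')\Delta}B(w_{t'},w_{t'})\ud t'+Z_t .
\end{equation}
We take as known that~\eqref{eq:sns} is well posed in $\mH$ and has a unique
stationary measure $\mu$, and that $\int\|w\|^p\ud\mu<\infty$ for all $p\ge1$; see
\cite{HM06} and \cite[Chapters~2 and~3]{KS12}. The passage to $H^s$ is routine,
and we recall it.

\begin{lemma}\label{lem:base}
For every $(w_0,Z)\in H^s\times\mZ_T$, equation~\eqref{eq:mild} has a unique
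solution in $C([0,T];H^s)$, which depends continuously on $(w_0,Z)$. The solution
of~\eqref{eq:sns} with $w_0\sim\mu$ satisfies $\EE\sup_{t\le1}\|w_t\|_s^p<\infty$
for all $p\ge1$.
\end{lemma}

\begin{proof}
Local well-posedness follows from~\eqref{eq:bilinear} by contraction. For
$0\le r\le s$ the product rule gives $\|B(w,w)\|_{r-5/4}\lesssim\|w\|_r^2$. Hence,
with $r'=\min\{r+\frac12,s\}$,
\begin{equation}\label{eq:bootstrap}
  \|w_t\|_{r'}\lesssim\|e^{t\Delta}w_0\|_{r'}
  +\int_0^t(t-t')^{-7/8}\|w_{t'}\|_r^2\ud t'+\|Z_t\|_s .
\end{equation}
The energy estimate $\ddt\|w-Z\|^2\le C\|Z\|_s\|w\|\,\|w-Z\|$ bounds $\|w\|$ on
$[0,T]$, and finitely many applications of~\eqref{eq:bootstrap} exclude blow-up in
$H^s$. For the stationary solution, \eqref{eq:bootstrap} at $t=1$ shows that if
$\mu$ has all moments in $H^r$, then it has all moments in $H^{r'}$. So it has all
moments in $H^s$. The supremum is then bounded by~\eqref{eq:bootstrap} with $r=s$
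and H\"older's inequality.
\end{proof}

For a path $h\in C([0,T];H^s)$, let $S^h_{t',t}$ be the solution operator of
$\partial_t\zeta=(\Delta-L_{h_t})\zeta$ from time $t'$ to time $t$. We abbreviate
$S^h_t=S^h_{0,t}$ and drop the superscript when $h=w$. By~\eqref{eq:bilinear} and
Young's inequality, a solution of $\partial_t\zeta=(\Delta-L_h)\zeta+F$ obeys
\begin{equation}\label{eq:energy}
  \ddt\|\zeta\|_r^2+\|\zeta\|_{r+1}^2\le C\|h\|_s^2\|\zeta\|_r^2+2\|F\|_{r-1}^2,
  \qquad|r|\le s .
\end{equation}
We record four consequences.
\begin{enumerate}[label=(\alph*)]
\item The norm of $S^h_{t',t}$ on $H^r$ is at most
  $\exp(C\int_{t'}^t\|h\|_s^2)$, for $|r|\le s$.
\item For $t>0$, $S^h_t$ is bounded from $H^{-1}$ to $\mH$ and from $\mH$ to $H^1$.
  In particular $\|S^h_t(I-P_N)\|_\op\to0$ as $N\to\infty$.
\item If $h,h'$ have norm at most $M$ in $L^2([0,T];H^s)$, then
  $\|S^h_T-S^{h'}_T\|_\op\le C_M\|h-h'\|_{L^2([0,T];H^s)}$. To see this,
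  apply~\eqref{eq:energy} with $r=0$ to the difference of two solutions.
\item If $T\le1$ and $\sup_{t\le T}\|h_t\|_s\le2T^{-1/4}$, then for
  $0\le t'\le t\le T$ and $|r|\le s$,
  \begin{equation}\label{eq:short}
    \|S^h_{t',t}f\|_r\lesssim\|f\|_r,\qquad
    \|S^h_{t',t}f-f\|_{r-2}\lesssim T^{3/4}\|f\|_r .
  \end{equation}
  The second bound follows from the first by integrating the equation.
\end{enumerate}

We also need the classical estimate on the Dirichlet quotient
$\Lambda_t\eqdef\|\pi_t\|_1^2$, see~\cite{BT73}. As long as $\zeta_t\ne0$,
\[
  \ddt\Lambda=-2\|(\Delta+\Lambda)\pi\|^2+2\langle(\Delta+\Lambda)\pi,L_w\pi\rangle,
  \qquad
  \ddt\log\|\zeta\|=-\Lambda-\langle\pi,L_w\pi\rangle .
\]
Since $\|L_w\pi\|\lesssim\|w\|_s\Lambda^{1/2}$, this gives
\begin{equation}\label{eq:dirichlet}
  \ddt\Lambda\le C\|w\|_s^2\Lambda,\qquad
  -2\Lambda-C\|w\|_s^2\le\ddt\log\|\zeta\|\le-\tfrac12\Lambda+C\|w\|_s^2 .
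\end{equation}
Together with~(b), these bounds show that a non-zero solution never vanishes and
that $\Lambda_t<\infty$ for $t>0$. The same holds over any path $h$ as above.

The first marginal of a stationary measure $\nu$ of $z$ is $\mu$, which is
concentrated on $H^s$. From now on we therefore work on the Polish space
\[
  \mX\eqdef H^s\times\Sph ,
\]
on which $z_T$ is a continuous function of $(z_0,Z)$. We write
$\nu(\mathrm{d}w,\mathrm{d}\pi)=\mu(\mathrm{d}w)\,\nu_w(\mathrm{d}\pi)$ for the
disintegration of $\nu$.

\subsection{A perturbation of the fluid over a short time}

The next lemma is the only place where we change the noise. It alters $w$ on an
interval $[0,\tau]$ and leaves it exactly as it was afterwards. Define the events
\[
  G_\tau\eqdef\Bigl\{\sup_{t\le\tau}\|w_t\|_s\le\tau^{-1/4}\Bigr\},
\]
and note that $G_T\subseteq G_\tau$ for $\tau\le T$.

\begin{lemma}\label{lem:shift}
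Let $\tau>0$ be sufficiently small, and let $\chi\colon[0,\infty)\to[0,1]$ be a
Lipschitz function that vanishes on $[\tau,\infty)$. Let $w_0,y_0\in H^s$ be
deterministic with $\|y_0\|_s\le1$, and let $w$ solve~\eqref{eq:sns} from $w_0$.
There is a process $\tilde w$ on the same probability space such that:
\begin{enumerate}[label=(\roman*)]
\item The law of $\tilde w$ is within total variation distance
  $C\|\chi'\|_\infty\|y_0\|_s$ of the law of the solution of~\eqref{eq:sns} started
  from $w_0+\chi(0)y_0$.
\item On $G_\tau$ we have $\tilde w_t=w_t$ for $t\ge\tau$, and
  $\tilde w_t=w_t+\chi(t)y_t$ for $t\le\tau$, where
  \[
    \|y_t\|_s\le2\|y_0\|_s,\qquad\|y_t-y_0\|_{s-2}\lesssim\tau^{3/4}\|y_0\|_s .
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\min\{\tau,\inf\{t:\|w_t\|_s>\tau^{-1/4}\}\}$, and solve on $[0,\rho]$,
starting from $y_0$,
\begin{equation}\label{eq:y}
  \partial_ty=\Delta y-B(w,y)-B(y,w)-\chi B(y,y).
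\end{equation}
By~\eqref{eq:bilinear},
$\ddt\|y\|_s^2+\|y\|_{s+1}^2\le C(\tau^{-1/2}+\|y\|_s^2)\|y\|_s^2$. For small
$\tau$, Gr\"onwall's inequality and a continuity argument show that $y$ exists up
to time $\rho$, with
\[
  \|y_t\|_s^2+\int_0^t\|y\|_{s+1}^2\le2\|y_0\|_s^2,\qquad t\le\rho .
\]
Then~\eqref{eq:y} gives $\|\partial_ty\|_{s-2}\lesssim\tau^{-1/4}\|y_0\|_s$, which
proves the bounds in~(ii).

The process $\gamma_t=\mathbf 1_{t<\rho}\,\chi'(t)Q^{-1/2}y_t$ is adapted, and
$\int_0^\infty\|\gamma\|^2\lesssim\|\chi'\|_\infty^2\|y_0\|_s^2$ almost surely. By
Girsanov's theorem, $\tilde W=W+\int_0^\cdot\gamma$ is a cylindrical Wiener process
under a measure $\tilde\PP$. The relative entropy of $\PP$ with respect to
$\tilde\PP$ is $\frac12\EE\int\|\gamma\|^2$, so Pinsker's inequality bounds their
total variation distance by $C\|\chi'\|_\infty\|y_0\|_s$. Let $\tilde w$
solve~\eqref{eq:sns} from $w_0+\chi(0)y_0$ with the noise $\tilde W$. Then (i)
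holds. On $G_\tau$ we have $\rho=\tau$, and by~\eqref{eq:y} the path $w+\chi y$
solves~\eqref{eq:sns} with the additional force $\chi'y=Q^{1/2}\gamma$. By
uniqueness it equals $\tilde w$.
\end{proof}

\section{Weak irreducibility}\label{sec:irreducibility}

In this section we exhibit many directions that are seen by every stationary
measure, above almost every state of the fluid. Let $V_1=P_1\mH$ be the span of
$\cos x_1,\sin x_1,\cos x_2,\sin x_2$, and set
\[
  \mA\eqdef\bigl\{[e^{t(\Delta-L_h)}\phi]\ :\ t\ge0,\ h\in H^s,\
  \phi\in V_1\setminus\{0\}\bigr\}\subseteq\Sph .
\]

\begin{proposition}\label{prop:support}
The linear span of $\mA$ is dense in $\mH$. If $\nu$ is a stationary measure and
$\phi\in\mA$, then $\phi\in\supp\nu_w$ for $\mu$-almost every $w$.
\end{proposition}

The proof is at the end of the section. We first describe the support of $\nu$
itself.

\begin{lemma}\label{lem:product}
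If $\nu$ is stationary, then $\supp\nu=H^s\times\Sigma$ for a closed, non-empty set
$\Sigma\subseteq\Sph$. The closed cone $\mC=\{r\phi:r\ge0,\ \phi\in\Sigma\}$ is
invariant under $e^{t(\Delta-L_h)}$ for all $t\ge0$ and $h\in H^s$.
\end{lemma}

\begin{proof}
Every path $h\in C([0,T];H^s)$ solves~\eqref{eq:mild} for some $Z\in\mZ_T$. The map
$(z_0,Z)\mapsto z_T$ is continuous, it sends $\nu\otimes\mathrm{Law}(Z)$ to $\nu$,
and $\mathrm{Law}(Z)$ has full support. Therefore
\[
  (h_0,\phi)\in\supp\nu\quad\Longrightarrow\quad(h_T,[S^h_T\phi])\in\supp\nu .
\]
Let $h$ be the straight path between two given points of $H^s$, and let $T\to0$.
Then $S^h_T\phi\to\phi$ by~(c), and the product structure follows. Constant paths
give the invariance.
\end{proof}

\begin{lemma}\label{lem:shell}
The cone $\mC$ contains $V_1$. Hence $\mA\subseteq\Sigma$.
\end{lemma}

\begin{proof}
Since $e^te^{t\Delta}\to P_1$ as $t\to\infty$, we have $P_1\mC\subseteq\mC$.

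We first show that $\mC\cap V_1\ne\{0\}$. Otherwise, take $\zeta\in\Sigma$. Then
$P_1e^{t(\Delta-L_h)}\zeta=0$ for all $t$ and $h$. Differentiating at $t=0$ gives
$P_1L_h\zeta=0$ for all $h$, and by linearity for $h=e_j$. Choose $k$ with
$\hat\zeta(k)\ne0$, a unit vector $\ell\in\Zstar$ not parallel to $k$, and
$j=\ell-k$. The number $|j|^2-|k|^2=1-2k\cdot\ell$ is odd, so $c_{j,k}\ne0$
by~\eqref{eq:coeff}. The $\ell$-th Fourier coefficient of $L_{e_j}\zeta$ is
$c_{j,k}\hat\zeta(k)\ne0$, a contradiction.

Next, $\mC\cap V_1$ is invariant under the maps
$A_t=e^tP_1e^{t(\Delta-L_h)}=I-tP_1L_h+o(t)$ of $V_1$, and hence under
$\lim_nA_{t/n}^n=e^{-tP_1L_h}$. Let $a=a(x_1)$ and $b=b(x_2)$ each be the sine or
the cosine, and take $h=\pm a'b'$. For $\phi\in V_1$ we have $-\Delta\phi=\phi$ and
$-\Delta h=2h$, so
\[
  L_h\phi=(\tfrac12-\theta)\bigl(\partial_1\phi\,\partial_2h-\partial_2\phi\,\partial_1h\bigr)
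  =\pm(\tfrac12-\theta)\bigl(ab'\,\partial_2\phi-a'b\,\partial_1\phi\bigr).
\]
Up to the non-zero factor $\pm\frac12(\frac12-\theta)$, the operator $P_1L_h$
therefore sends $a\mapsto-b$ and $b\mapsto a$, and it annihilates $a'$ and $b'$.
Thus $\mC\cap V_1$ is invariant under all rotations in each of the four coordinate
planes $(a,b)$. These generate a group that is transitive on $\Sph\cap V_1$.
Indeed, successive rotations in the planes $(\sin x_1,\sin x_2)$,
$(\cos x_1,\sin x_2)$ and $(\cos x_1,\cos x_2)$ take any unit vector to
$[\cos x_1]$. Hence $V_1\subseteq\mC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
The closed span of $\mA$ contains $V_1$. Differentiating at $t=0$, we see that it
contains $L_h\phi$ for all $h\in H^s$ and $\phi\in V_1$. Its complexification thus
contains $c_{j,k}e_{j+k}$ whenever $|k|=1$. Given $\ell\in\Zstar$, choose a unit
vector $k\in\Zstar$ not parallel to $\ell$ with $k\cdot\ell\le0$, and let
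$j=\ell-k$. Then $|j|>1$ and $c_{j,k}\ne0$. So we obtain every $e_\ell$, and the
span is dense.

Now let $\phi\in\mA$, let $U\subseteq\Sph$ be an open ball centered at $\phi$, and
set $D=\{w:\nu_w(U)=0\}$. Countably many balls suffice, so it is enough to prove
that $\mu(D)=0$. Fix a small $\tau>0$. Since $\nu(D\times U)=0$, stationarity gives
\begin{equation}\label{eq:null}
  \PP_z(z_\tau\in D\times U)=0
\end{equation}
for $\nu$-almost every $z$, and hence for a dense set of $z\in\supp\nu$.

Fix any $w_0\in H^s$, and start the process from $(w_0,\phi)$. This point lies in
$\supp\nu$ by Lemmas~\ref{lem:product} and~\ref{lem:shell}, so it is the limit of
points $(w_0^n,\phi^n)$ satisfying~\eqref{eq:null}. Apply Lemma~\ref{lem:shift}
with $\chi(t)=(1-t/\tau)_+$ and $y_0=w_0^n-w_0$. Call the resulting process $w^n$,
and set $z^n_\tau=(w^n_\tau,[S^{w^n}_\tau\phi^n])$. By part~(i) of that lemma
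and~\eqref{eq:null}, $\PP(z^n_\tau\in D\times U)\to0$. By part~(ii) and~(c), on
$G_\tau$ we have $w^n_\tau=w_\tau$ and $[S^{w^n}_\tau\phi^n]\to\pi_\tau$. As $U$ is
open, Fatou's lemma gives
\[
  \PP_{(w_0,\phi)}\bigl(G_\tau\cap\{w_\tau\in D,\ \pi_\tau\in U\}\bigr)=0 .
\]
We integrate this over $w_0\sim\mu$ and find
\[
  \mu(D)=\PP(w_\tau\in D)\le\PP(G_\tau^c)+\PP(\pi_\tau\notin U).
\]
The right side tends to zero as $\tau\to0$, because $z$ has continuous paths and
$\pi_0=\phi$.
\end{proof}

\section{Finiteness of the top Lyapunov exponent}\label{sec:finite}

The goal of this section is the following moment bound.

\begin{proposition}\label{prop:finite}
Every stationary measure $\nu$ satisfies $\int\|\pi\|_1^2\ud\nu<\infty$.
Consequently, if a stationary measure exists and $w_0\sim\mu$, then
$\EE\bigl|\log\|S_t\|_\op\bigr|\le Ct$ for some $C<\infty$ and all $t\ge0$.
\end{proposition}

A large Dirichlet quotient makes $\zeta$ decay very quickly. We will see that this
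is unlikely, because a tiny change in the fluid creates a low mode that decays
slowly. The first lemma selects the change. Set $q=2s+6$.

\begin{lemma}\label{lem:low}
Let $R$ be sufficiently large, and let $\phi\in\Sph$ satisfy $\|\phi\|_1\le R$.
There are $g\in H^s$ with $\|g\|_s\le1$ and $\ell\in\Zstar$ with $|\ell|\le2$ such
that $v=L_g\phi$ satisfies
\[
  |\hat v(\ell)|\ge R^{-q},\qquad\|v\|_{-5}\lesssim|\hat v(\ell)| .
\]
\end{lemma}

\begin{proof}
Let $k$ maximize $|\hat\phi(k)|$, and call the maximum $\kappa$. The $O(R^2)$ modes
of length at most $2R$ carry at least three quarters of $\|\phi\|^2$, so
$\kappa\gtrsim R^{-1}$. Since $|k|\kappa\le R$, we also have $|k|\lesssim R^2$.

Among the eight vectors $\ell\in\Zstar$ with $|\ell|\le\sqrt2$, choose one whose
angle with $-k$ lies in $[\pi/8,3\pi/8]$, and let $j=\ell-k$. Then
\[
  |j\wedge k|=|\ell\wedge k|\gtrsim|k|,\qquad
  |j|^2-|k|^2=|\ell|^2-2\ell\cdot k\gtrsim|k|,\qquad|k|<|j|\le3|k| .
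\]
By~\eqref{eq:coeff}, $|c_{j,k}|\gtrsim|j|^{-1-\theta}$ in both models. In the other
direction, for $n\in\Zstar$ and $m=j+n$ we have
\[
  |c_{j,n}|\le3|m|^3|j|^{-1-\theta}.
\]
For $\theta=0$ this follows from $|j\wedge n|\le|j||m|$. For $\theta=1$ it follows
from $|j\wedge n|\le|m||n|$ and
$\bigl||n|^2-|j|^2\bigr|=|m\cdot(2n-m)|\le3|m|^2|n|$. Hence $V=L_{e_j}\phi$
satisfies
\[
  \|V\|_{-5}\lesssim\kappa|j|^{-1-\theta}\Bigl(\sum_{m\in\Zstar}|m|^{-4}\Bigr)^{1/2}
  \lesssim|\hat V(\ell)|,
  \qquad|\hat V(\ell)|\gtrsim R^{-5}.
\]
Take $g$ to be the real or the imaginary part of $|j|^{-s}e_j$, so that $v$ is the
corresponding part of $|j|^{-s}V$. Then $\|v\|_{-5}\le|j|^{-s}\|V\|_{-5}$, and one
of the two choices gives
$|\hat v(\ell)|\ge\frac12|j|^{-s}|\hat V(\ell)|\gtrsim R^{-2s-5}$.
\end{proof}

\begin{lemma}\label{lem:smallball}
Let $R$ be sufficiently large, $T=R^{-1/2}$ and $\tau=R^{-2(q+2)}$. For every
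$z_0=(w_0,\pi_0)\in\mX$ with $\|\pi_0\|_1\le R$,
\[
  \PP_{z_0}\bigl(\|S_T\pi_0\|<\tau^4\bigr)\le CR^{-2}+\PP_{z_0}(G_T^c).
\]
\end{lemma}

\begin{proof}
Take $g$, $\ell$ and $v=L_g\pi_0$ from Lemma~\ref{lem:low}. On $G_T$, the
bound~\eqref{eq:short} with $r=-5$ shows that
\[
  |\widehat{S_{\tau,T}v}(\ell)-\hat v(\ell)|\lesssim\|S_{\tau,T}v-v\|_{-7}
  \lesssim T^{3/4}|\hat v(\ell)| .
\]
Thus the low mode survives, and for large $R$
\begin{equation}\label{eq:survive}
  \|S_{\tau,T}v\|_{-3}\gtrsim R^{-q}\qquad\text{on }G_T .
\end{equation}

Let $n=\lfloor R^2\rfloor$. For each $x\in\{1/n,2/n,\dots,1\}$, apply
Lemma~\ref{lem:shift} with $y_0=x\tau^2g$ and $\chi(t)=(1-|2t/\tau-1|)_+$. Call the
resulting process $w^x$, and set $\zeta^x_t=S^{w^x}_t\pi_0$ and $\zeta_t=S_t\pi_0$.
Since $\chi(0)=0$ and $\|\chi'\|_\infty=2/\tau$, the laws of $\zeta^x_T$ and
$\zeta_T$ are within total variation distance $C\tau$.

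On $G_T\subseteq G_\tau$, Duhamel's formula reads
\[
  \zeta^x_T-\zeta_T=-S_{\tau,T}\int_0^\tau\chi(t)\,S_{t,\tau}L_{y_t}\zeta^x_t\ud t .
\]
We split
\[
  S_{t,\tau}L_{y_t}\zeta^x_t-x\tau^2v
  =(S_{t,\tau}-I)L_{y_t}\zeta^x_t+L_{y_t-y_0}\zeta^x_t+L_{y_0}(\zeta^x_t-\pi_0).
\]
On $[0,\tau]$, both $w$ and $w^x$ satisfy the hypothesis of~\eqref{eq:short} with
$\tau$ in place of $T$. Together with Lemma~\ref{lem:shift}(ii), this gives
\[
  \|\zeta^x_t\|\lesssim1,\quad\|\zeta^x_t-\pi_0\|_{-2}\lesssim\tau^{3/4},\quad
  \|y_t\|_s\le2\tau^2,\quad\|y_t-y_0\|_{s-2}\lesssim\tau^{2+3/4}.
\]
By~\eqref{eq:bilinear}, and by~\eqref{eq:short} with $r=-1$ for the first term,
each of the three terms has $H^{-3}$ norm at most $C\tau^{2+3/4}$. Since
$\int\chi=\tau/2$, we obtain
\[
  \bigl\|\zeta^x_T-\zeta_T+\tfrac12x\tau^3S_{\tau,T}v\bigr\|_{-3}\lesssim\tau^{3+3/4}.
\]
If $x\ne x'$, then $|x-x'|R^{-q}\ge\tau^{1/2}$. By~\eqref{eq:survive}, for large $R$,
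\[
  \|\zeta^x_T-\zeta^{x'}_T\|\ge\|\zeta^x_T-\zeta^{x'}_T\|_{-3}
  \ge\tau^3\bigl(c\tau^{1/2}-C\tau^{3/4}\bigr)\ge2\tau^4 .
\]
So on $G_T$ at most one of the $n$ events $\{\|\zeta^x_T\|<\tau^4\}$ occurs.
Summing their probabilities,
\[
  n\bigl(\PP(\|\zeta_T\|<\tau^4)-C\tau\bigr)\le1+n\PP(G_T^c),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $z_0\sim\nu$ and $\zeta_0=\pi_0$, and take $R,T,\tau$ as in
Lemma~\ref{lem:smallball}. On $G_T$ we have $\int_0^T\|w\|_s^2\le T^{1/2}$. If
moreover $\Lambda_T>R$ and $R$ is large, then~\eqref{eq:dirichlet} gives first
$\Lambda_t\ge R/2$ for all $t\le T$, and then
\[
  \|\zeta_T\|\le e^{1-RT/4}=e^{1-\sqrt R/4}<\tau^4 .
\]
Also $\PP(G_T^c)\lesssim T^4=R^{-2}$, by Lemma~\ref{lem:base} with $p=16$. Applying
Lemma~\ref{lem:smallball} on the event $\{\Lambda_0\le R^2\}$, we find
\[
  \PP(\Lambda_T>R)\le\PP(\Lambda_0>R^2)+CR^{-2}.
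\]
By stationarity $\Lambda_0$ has the law of $\Lambda_T$, and in particular it is
almost surely finite. We may therefore iterate along $R,R^2,R^4,\dots$ to obtain
$\PP(\Lambda_0>R)\lesssim R^{-2}$ for all large $R$. Hence $\EE\Lambda_0<\infty$.

Finally, $\|S_t\|_\op\ge\|\zeta_t\|$, so~(a) and~\eqref{eq:dirichlet} give
\[
  -\int_0^t\bigl(2\Lambda+C\|w\|_s^2\bigr)\le\log\|S_t\|_\op\le C\int_0^t\|w\|_s^2 .
\]
Taking expectations proves the second assertion.
\end{proof}

\section{Proof of the main theorem via equicontinuity}\label{sec:proof}

In this section $w_0\sim\mu$, so that $w$ is stationary. We use three standard
facts of ergodic theory, see for instance~\cite[Chapter~3]{DZ96}. If there are two
distinct stationary measures, then by ergodic decomposition there are two distinct
ergodic ones. Distinct ergodic measures are mutually singular. If $\nu$ is ergodic
and $F$ is a Borel set, then from $\nu$-almost every initial state the proportion
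of time that $z$ spends in $F$ converges almost surely to $\nu(F)$.

\begin{proposition}\label{prop:lag}
If $z$ has two distinct stationary measures, then for every $\phi\in\mH$
\begin{equation}\label{eq:lag}
  \lim_{T\to\infty}\frac1T\int_0^T\EE\,\frac{\|S_t\phi\|}{\|S_t\|_\op}\ud t=0 .
\end{equation}
\end{proposition}

\begin{proof}
With $\limsup$ in place of $\lim$, the left side is a seminorm in $\phi$ that is
bounded by $\|\phi\|$. By Proposition~\ref{prop:support} we may thus assume
$\phi\in\mA$. Write $r_t=\|S_t\phi\|/\|S_t\|_\op\le1$.

Let $\nu^1\ne\nu^2$ be ergodic, and fix $\ve>0$. Since they are mutually singular,
there are disjoint compact sets $F_1,F_2\subseteq\mX$ with $\nu^i(F_i)>1-\ve$. Let
$d>0$ be the distance between these sets. For $\mu$-almost every $w_0$,
Proposition~\ref{prop:support} gives $\phi\in\supp\nu^i_{w_0}$ for $i=1,2$, and the
ergodic theorem applies from $(w_0,\psi)$ for $\nu^i_{w_0}$-almost every $\psi$.
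For such a $w_0$ we can therefore pick $\psi^1,\psi^2\in\Sph$ with
$\|\psi^i-\phi\|\le\ve d/4$ such that, almost surely, $(w_t,[S_t\psi^i])$ lies in
$F_i$ for a set of times of density $\nu^i(F_i)$.

The two trajectories share the same $w$. Whenever the first is in $F_1$ and the
second is in $F_2$, the inequality~\eqref{eq:key} gives
\[
  d\le\bigl\|[S_t\psi^1]-[S_t\psi^2]\bigr\|
  \le\frac2{r_t}\bigl(\|\psi^1-\phi\|+\|\psi^2-\phi\|\bigr)\le\frac{\ve d}{r_t}.
\]
So $r_t\le\ve$ on a set of times of lower density at least $1-2\ve$, and
$\limsup_TT^{-1}\int_0^Tr_t\ud t\le3\ve$ almost surely. As $\ve$ is
arbitrary, \eqref{eq:lag} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are two distinct stationary measures. For $t\ge1$ and $N\ge1$
define
\[
  X_t\eqdef\log\frac{\|S_{1,t}\|_\op\|S_1\|_\op}{\|S_t\|_\op}\ge0,\qquad
  Y^N_t\eqdef\frac{\|S_tP_N\|_\op}{\|S_t\|_\op},\qquad
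  \delta_N\eqdef\frac{\|S_1(I-P_N)\|_\op}{\|S_1\|_\op}.
\]
Since $S_t=S_tP_N+S_{1,t}S_1(I-P_N)$, we have
\begin{equation}\label{eq:three}
  1\le Y^N_t+e^{X_t}\delta_N .
\end{equation}
We show that the right side is typically small.

First, $\delta_N\to0$ almost surely, by~(b). Second, applying
Proposition~\ref{prop:lag} to an orthonormal basis of $P_N\mH$ gives
$T^{-1}\int_1^T\EE Y^N_t\ud t\to0$ for each $N$. Third, the function
$\Phi(t)=\EE\log\|S_t\|_\op$ satisfies $|\Phi(t)|\le Ct$, by
Proposition~\ref{prop:finite}. Since $w$ is stationary,
$\EE X_t=\Phi(1)+\Phi(t-1)-\Phi(t)$, and so
\[
  \int_1^T\EE X_t\ud t=(T-1)\Phi(1)+\int_0^1\Phi-\int_{T-1}^T\Phi\le CT .
\]

For any $M>0$, the inequality~\eqref{eq:three} forces $Y^N_t\ge\frac12$, or
$X_t>M$, or $\delta_N\ge\frac12e^{-M}$. By Markov's inequality,
\[
  1\le2\,\EE Y^N_t+M^{-1}\EE X_t+\PP\bigl(\delta_N\ge\tfrac12e^{-M}\bigr).
\]
We average over $t\in[1,T]$, let $T\to\infty$, and then let $N\to\infty$. This
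leaves $1\le C/M$, which is false for large $M$.
\end{proof}

\begin{thebibliography}{HPRY24}

\bibitem[ATW06]{ATW06}
M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang, \emph{Harnack inequality and heat kernel
estimates on manifolds with curvature unbounded below}, Bull. Sci. Math.
\textbf{130} (2006), 223--233.

\bibitem[BT73]{BT73}
C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations
paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal.
\textbf{50} (1973), 10--25.

\bibitem[BQ14]{BQ14}
Y.~Benoist and J.-F.~Quint, \emph{Random walks on projective spaces}, Compos. Math.
\textbf{150} (2014), 1579--1606.

\bibitem[Bog98]{Bog98}
V.~I.~Bogachev, \emph{Gaussian measures}, American Mathematical Society, 1998.

\bibitem[BL85]{BL85}
P.~Bougerol and J.~Lacroix, \emph{Products of random matrices with applications to
Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem[DZ96]{DZ96}
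G.~Da~Prato and J.~Zabczyk, \emph{Ergodicity for infinite dimensional systems},
Cambridge University Press, 1996.

\bibitem[FM95]{FM95}
F.~Flandoli and B.~Maslowski, \emph{Ergodicity of the 2-D Navier--Stokes equation
under random perturbations}, Comm. Math. Phys. \textbf{172} (1995), 119--141.

\bibitem[HM06]{HM06}
M.~Hairer and J.~C.~Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations
with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

\bibitem[HMS11]{HMS11}
M.~Hairer, J.~C.~Mattingly and M.~Scheutzow, \emph{Asymptotic coupling and a
general form of Harris' theorem with applications to stochastic delay equations},
Probab. Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem[HPRY24]{HPRY24}
M.~Hairer, S.~Punshon-Smith, T.~Rosati and J.~Yi, \emph{Lower bounds on the top
Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier--Stokes
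equations}, arXiv:2411.10419.

\bibitem[HR25]{HR25}
M.~Hairer and T.~Rosati, \emph{Spectral gap for projective processes of linear
SPDEs}, Commun. Am. Math. Soc. \textbf{5} (2025).

\bibitem[KPS10]{KPS10}
T.~Komorowski, S.~Peszat and T.~Szarek, \emph{On ergodicity of some Markov
processes}, Ann. Probab. \textbf{38} (2010), 1401--1443.

\bibitem[KS12]{KS12}
S.~Kuksin and A.~Shirikyan, \emph{Mathematics of two-dimensional turbulence},
Cambridge University Press, 2012.

\bibitem[LLL26]{LLL26}
Z.~Lian, R.~Liu and K.~Lu, \emph{Unique ergodicity for the projective process of
the 2D Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075.

\bibitem[PR26]{PR26}
S.~Punshon-Smith and T.~Rosati, \emph{Unique ergodicity of projective cocycles over
the 2D stochastic Navier--Stokes equations}, arXiv:2609.01697.

\end{thebibliography}

\end{document}
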